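\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2cm,2cm}]{geometry}
\usepackage[square]{natbib}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TOP}{\mathsf{Top}}
\newcommand{\catK}{\mathsf{K}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\upc}{\mathord{\uparrow}}
\newcommand{\downc}{\mathord{\downarrow}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\supp}{supp}

\title{Cartesian closed categories of spectral spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Representable (that is, stably compact) spaces are exponentiable, but their function spaces need not be. We ask which classes of such spaces are closed under the finite products and exponentials of $\TOP$, concentrating on spectral spaces with a least point. Among the countably based ones there is a largest such class, namely the SFP-domains. Hence the conclusion of Smyth's theorem holds without assuming that the spaces are domains, or even that their topology is determined by their order. In arbitrary weight, the bifinite domains form the largest such class which is also closed under the lower Vietoris monad. Without either hypothesis the result fails, in ZFC and already in weight $\aleph_1$. Moreover, for every cardinal $\kappa$ there are $\kappa$ such classes of which no two have a common cartesian closed extension. Consequently, Jung's classification of the cartesian closed categories of domains has no counterpart for spectral or for stably compact spaces. As an application, every countably based spectral solution of $D\cong D^D$ is an SFP-domain, whereas there is a spectral solution of weight $\aleph_1$ whose topology is not a Scott topology.
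\end{abstract}

\maketitle

\section*{Introduction}

The theory of representable spaces in \citep{Hof14} relies on two facts about exponentials: every representable space $X$ is exponentiable, and $\two^X$ is representable again. The dual of $\two^X$ is then the lower Vietoris space $VX$. For topological T$_0$-spaces, ``representable'' means stably compact, and the representable spaces with a base of compact open sets are the spectral spaces of Stone duality. It is natural to replace the Sierpi\'nski space $\two$ by other targets, and to ask when one can keep forming the spaces
\[
 X,\qquad X^X,\qquad (X^X)^{(X^X)},\qquad\ldots
\]
In other words: \emph{which classes of representable spaces are cartesian closed subcategories of $\TOP$?} As usual in semantics, we consider spaces with a least point.

For domains the corresponding question has a classical answer. The SFP-domains form the largest cartesian closed category of pointed countably based algebraic domains \citep{Smy83}. Without countability there are exactly two maximal ones, the bifinite domains and the algebraic L-domains \citep{Jun89}, and there are again exactly two for continuous domains \citep{Jun90}. All these results presuppose that points are approximated from below and that the topology is the Scott topology. Problems about function spaces of general core-compact spaces are raised in \citep{LM90}. The search for cartesian closed categories beyond domains was taken up in \citep{JJK+15}, where it is shown that quasicontinuous domains provide no new ones, and in \citep{JJL19} for locally compact sober dcpos. In both papers the Scott topology remains a hypothesis. General spaces do appear as exponents in \citep{LL26}, but there the targets are domains.

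Here we assume nothing about the relation between topology and order. Spectral spaces are a natural test case, because SFP-domains enter programming logic as spectral spaces \citep{Abr91}, while a general spectral space is far from being a domain: think of the Cantor space with a least point added. Our results are the following.
\begin{enumerate}
\item[(A)] The SFP-domains form the largest cartesian closed category of pointed countably based spectral spaces.
\item[(B)] The bifinite domains form the largest cartesian closed category of pointed spectral spaces which is closed under $V$.
\item[(C)] There is a cartesian closed category of pointed spectral spaces of weight at most $\aleph_1$ containing a space whose topology is not a Scott topology. Allowing larger weights, there are arbitrarily many pairwise incompatible categories of this kind.
\end{enumerate}
By (A), for countably based spectral spaces, domain theory is a consequence of cartesian closedness. By (C), no set of cartesian closed categories can play the role of Jung's two maximal ones for spectral spaces, and hence none can for stably compact spaces.

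The dividing line comes from continuum theory. If $X$ is not a domain but $X^X$ is exponentiable, then an open subset of $X$ retracts onto a non-discrete, locally compact, locally connected Hausdorff space. A metrisable space of this kind contains an arc, and an arc produces too many continuous maps. Non-metrisable locally connected continua need not be arcwise connected \citep{Mar60}, and we construct some which have almost no continuous self-maps, even locally. Rigid continua go back to \citep{Coo67}, and maps between powers of rigid spaces to \citep{Her69}. Cook's continuum is not locally connected, however, and local connectedness is forced once a least point is present.

We proceed in the following steps.
\begin{itemize}
\item Section \ref{sect:setting} fixes the meaning of ``cartesian closed'' and lists the facts we use about spectral spaces and domains.
\item In Section \ref{sect:positive} we extract an equicontinuity principle from the exponentiability of a function space, and deduce (A) and (B) (Theorems \ref{thm:A} and \ref{thm:B}).
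\item Section \ref{sect:rigid} contains the construction of the rigid continua (Theorem \ref{thm:rigid}). It uses the linear orders of \citep{Bau76} and, as in the construction of rigid Boolean algebras in \citep{Tod79}, disjoint stationary sets as invariants.
\item In Section \ref{sect:tame} we turn each rigid continuum into a cartesian closed category of spectral spaces (Theorem \ref{thm:exotic}). Section \ref{sect:incompatible} completes the proof of (C) (Theorem \ref{thm:C}).
\item Section \ref{sect:reflexive} applies both sides of the dichotomy to models of the untyped $\lambda$-calculus.
\end{itemize}

\section{The setting}\label{sect:setting}

All spaces are T$_0$. We order a space by $x\le y\iff x\in\overline{\{y\}}$, so that open sets are up-sets. This is the convention of domain theory, opposite to the one of \citep{Hof14}. A space is \emph{pointed} if it has a least point $\bot$. For background we refer to \citep{GHK+03,AJ94,DST19}.

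A space is exponentiable in $\TOP$ if and only if it is \emph{core-compact}: for every open neighbourhood $U$ of a point there is a neighbourhood $U'$ of that point such that every net in $U'$ has a cluster point in $U$. Locally compact spaces and retracts of core-compact spaces are core-compact.

\begin{definition}\label{def:ccc}
A full subcategory of $\TOP$ is called \emph{cartesian closed} if its objects are exponentiable and it is closed under the finite products and the exponentials of $\TOP$.
\end{definition}

Thus we never retopologise products or function spaces, as one does for compactly generated spaces.

A space is \emph{spectral} if it is sober and its compact open sets form a base which is closed under finite intersections (including the empty one). Equivalently, it is homeomorphic to a subspace of a power $\two^I$ which is closed for the product of the discrete topologies. The latter induces the compact Hausdorff \emph{patch topology}. The following facts about spectral spaces will be used without further comment. Compact open sets are patch-clopen and are spectral spaces themselves. If $A$ is patch-closed, then so are $\upc A$ and $\downc A$. Patch-closed down-sets are closed. The set $\upc x$ is the filtered intersection of the compact open neighbourhoods of $x$. Finally, every point of a compact set $K$ lies above a minimal point of $K$.

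Let $Z$ be spectral. Then $Y^Z$ carries the compact-open topology, which has the subbase
\begin{equation}\label{eq:subbase}
 [K,U]=\{f\mid f(K)\subseteq U\},
\end{equation}
where $K\subseteq Z$ is compact open and $U$ runs through any given subbase of $Y$. The order of $Y^Z$ is pointwise. If $Y$ and $Z$ have weight at most $\kappa$, for an infinite cardinal $\kappa$, then so does $Y^Z$.

\begin{lemma}\label{lem:sober}
If $Y$ and $Z$ are spectral, then $Y^Z$ is sober.
\end{lemma}
\begin{proof}
Being the space of prime filters of a distributive lattice, $Y$ is the equaliser of two continuous maps between powers of $\two$. The functor $(-)^Z$ preserves limits, $\two^Z$ is an algebraic lattice with its Scott topology, and limits of sober spaces are sober.
\end{proof}

A sober space has all directed suprema, and its open sets are Scott-open. We call a space \emph{algebraic} if it is an algebraic dcpo with its Scott topology.

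\begin{lemma}\label{lem:algebraic}
Let $X$ be spectral, and assume that $\upc m$ is open for every minimal point $m$ of every compact open set. Then $X$ is algebraic.
\end{lemma}
\begin{proof}
The open sets of the form $\upc m$ are a base. Hence, for each $x$, the points $m\le x$ with $\upc m$ open form a directed set with supremum $x$. These points are compact elements because open sets are Scott-open. It follows that the dcpo $X$ is algebraic and that every Scott-open set is open.
\end{proof}

A \emph{bifinite domain} is a pointed dcpo whose identity is a directed supremum of Scott-continuous idempotents with finite image. We equip it with the Scott topology, which makes it an algebraic spectral space. The countably based bifinite domains are the \emph{SFP-domains}. We need the following part of the classification of algebraic domains.

\begin{theorem}[\citep{Smy83,Jun89}]\label{thm:SJ}
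Let $D$ be a pointed algebraic dcpo whose Scott topology is spectral. If the dcpo of Scott-continuous maps $D\to D$ is algebraic, then $D$ is bifinite.
\end{theorem}

\begin{example}\label{ex:bifinite}
Bifinite domains, and SFP-domains, are cartesian closed in the sense of Definition \ref{def:ccc}. Indeed, they are closed under finite products and under function spaces of dcpos \citep{AJ94}, so we only have to see that $Y^Z$ carries the Scott topology. Its open sets are Scott-open by Lemma \ref{lem:sober}. Conversely, a compact element $g$ satisfies $g=e\cdot g\cdot d$ for idempotents $d$ and $e$ as above. Hence $\upc g$ is the intersection of the finitely many open sets $[\upc a,\upc g(a)]$ with $a\in d(Z)$.
\end{example}

\section{Exponentiable function spaces}\label{sect:positive}

We will use core-compactness of function spaces only through the next lemma. It says that maps which are close to a constant one cannot pull apart points which are very close to each other.

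\begin{lemma}\label{lem:equi}
Let $X$ be pointed and $Z$ be spectral, and assume that $X^Z$ is core-compact. Let $z\in O\subseteq Z$ with $O$ compact open, and let $x\in U\subseteq X$ with $U$ open. Then $x$ has an open neighbourhood $W$ with the following property. If $p,q\in X$ and, for every neighbourhood $N\subseteq O$ of $z$, there is a continuous map $f_N:O\to W$ with $p,q\in f_N(N)$, then $p$ and $q$ have a common lower bound in $U$.
\end{lemma}
\begin{proof}
We regard a continuous map on $O$ as an element of $X^Z$ by giving it the value $\bot$ outside $O$. Let $k$ be the constant map on $O$ with value $x$. If $k\in[K,U']$ where $K\neq\varnothing$ and $U'\neq X$, then $K\subseteq O$ and $x\in U'$. Hence the sets $[O,W]$, for $W$ an open neighbourhood of $x$, form a neighbourhood base at $k$. We choose $W$ so that every net in $[O,W]$ has a cluster point $f$ with $f(z)\in U$.

Let $f$ be such a cluster point of the net $(f_N)_N$, and let $U'$ be an open neighbourhood of $f(z)$. Then $f\in[K,U']$ for some compact open $K\ni z$. Therefore $f_N\in[K,U']$ for some $N\subseteq K$, which gives $p,q\in U'$. We conclude that $f(z)\le p$ and $f(z)\le q$.
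\end{proof}

\begin{lemma}\label{lem:confluence}
Let $X$ be a pointed spectral space with $X^X$ core-compact. Let $m$ be a minimal point of a compact open set $K$, and assume that $\upc m$ is not open. Then $m$ has a compact open neighbourhood $W\subseteq K$ such that any two points of $W$ with a common upper bound have a common lower bound in $K$. In particular,
\[
 W\cap\downc\upc m=\upc m.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:equi} with $Z=X$, $O=U=K$ and $z=x=m$, and shrink $W$ to a compact open neighbourhood of $m$ inside $K$. Let $p,q\in W$ have the upper bound $u$; then $u\in W$. Every neighbourhood $N\subseteq K$ of $m$ contains a point $y\notin\upc m$. The sets $\{m\}$ and $K\cap\downc y$ are disjoint and closed in $K$. Hence the map $f_N:K\to W$ with value $p$ on the first set, $q$ on the second and $u$ elsewhere is continuous. So $p$ and $q$ have a common lower bound in $K$. If $p=m$, this lower bound can only be $m$, which proves the last claim.
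\end{proof}

We can now say what a space has to look like if it is not algebraic.

\begin{proposition}\label{prop:retract}
Let $X$ be a pointed spectral space which is not algebraic, and assume that $X^X$ is core-compact. Then there are compact open sets $O\subseteq K$, a compact Hausdorff subspace $H$ consisting of minimal points of $K$, and a continuous map $r:O\to H$ such that $G=H\cap O$ is locally connected and not discrete, and $r$ is the identity on $G$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:algebraic} there are $K$ and $m$ as in Lemma \ref{lem:confluence}. Replacing $K$ by the neighbourhood found there, we may assume $K\cap\downc\upc m=\upc m$. We apply Lemma \ref{lem:confluence} once more, to the new $K$, and obtain $W\subseteq K$. The patch-closed set $\upc(K\setminus W)$ is disjoint from $\upc m$, and hence from some compact open neighbourhood $O\subseteq K$ of $m$. This means that $K\cap\downc O\subseteq W$.

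Let $H$ be the set of those minimal points of $K$ which lie in $\downc O$. The set $K\cap\downc O$ is compact, contains $H$ and is contained in $\upc H$; so $H$ is compact. Since $H\subseteq W$, distinct points of $H$ have no common upper bound. By compactness of the patch topology they have disjoint compact open neighbourhoods, so $H$ is Hausdorff.

It also follows that each $x\in O$ lies above exactly one minimal point $r(x)$ of $K$, that $r(x)\in H$, and that $r$ takes the same value on comparable points. For a closed set $A\subseteq X$ we have
\[
 r^{-1}(A)=O\cap\upc(A\cap K).
\]
This is a patch-closed down-set of the spectral space $O$, therefore $r$ is continuous. Clearly, $r$ is the identity on $G$. The set $G$ is open in $H$, and $m\in G$ is not isolated because $r^{-1}(m)=\upc m$ is not open.

Since $G$ is a retract of the open set $r^{-1}(G)$, it remains to show that $X$ is locally connected. Let $O'$ be compact open, and assume that the quasi-component of some $z$ in $O'$ is not a neighbourhood of $z$. Then every neighbourhood $N\subseteq O'$ of $z$ meets both parts of some partition of $O'$ into two open sets. Let $W'$ be given by Lemma \ref{lem:equi} for $z\in O'$ and $m\in K$. Using two-valued maps, we find that every $q\in W'$ has a common lower bound with $m$ in $K$. Hence $W'=\upc m$, a contradiction. So the quasi-components of every compact open set are open, and therefore connected.
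\end{proof}

\begin{theorem}\label{thm:algebraic}
Let $X$ be a pointed spectral space which has a countable base or a largest point. Then these conditions are equivalent:
\begin{enumerate}
\item[(i)] $X^X$ is core-compact;
\item[(ii)] $X$ is algebraic;
\item[(iii)] $Y^X$ is spectral for every spectral space $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Trivially, (iii) implies (i). If $X$ is algebraic with set of compact elements $X_0$, then restriction identifies $Y^X$ with the subspace of monotone maps in the product $\prod_{X_0}Y$. This subspace is patch-closed, so (ii) implies (iii).

Assume now that (i) holds and (ii) fails. If $X$ has a largest point, then Lemma \ref{lem:confluence} gives $W=\upc m$ although $\upc m$ is not open. So let $X$ have a countable base, and take $K$, $O$, $H$, $G$ and $r$ as in Proposition \ref{prop:retract}. The compact Hausdorff space $H$ has a countable base, hence its topology comes from a metric $d$. Its open subspace $G$ is completely metrisable and locally connected. By the theorem of Mazurkiewicz, Moore and Menger, the connected open subsets of $G$ are arcwise connected \citep[\S 50]{Kur68}.

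Let $m$ be a non-isolated point of $G$, and let $W$ be given by Lemma \ref{lem:equi} for $m\in O$ and $m\in K$. There is a path $\gamma:[0,1]\to G\cap W$ from $m$ to some $q\neq m$. Given a neighbourhood $N\subseteq O$ of $m$, choose $y\in N\cap G$ with $y\neq m$ and define
\[
 f_N:O\to W,\qquad f_N(x)=\gamma\Bigl(\min\Bigl\{1,\frac{d(m,r(x))}{d(m,y)}\Bigr\}\Bigr).
\]
Then $f_N(m)=m$ and $f_N(y)=q$. Hence $m$ and $q$ have a common lower bound in $K$, which is impossible for two distinct minimal points.
\end{proof}

\begin{theorem}\label{thm:A}
A pointed countably based spectral space $X$ is an SFP-domain if and only if $E=X^X$ and $E^E$ are core-compact. In particular, the SFP-domains form the largest cartesian closed category of pointed countably based spectral spaces.
\end{theorem}
\begin{proof}
Assume that $E$ and $E^E$ are core-compact. By Theorem \ref{thm:algebraic}, $X$ is algebraic and $E$ is spectral. Since $E$ is pointed and countably based, the same theorem shows that $E$ is algebraic. Now Theorem \ref{thm:SJ} applies. The rest is Example \ref{ex:bifinite}.
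\end{proof}

The lower Vietoris space $VX$ is the set of all closed subsets of $X$, with the topology generated by the sets $U^\Diamond=\{A\mid A\cap U\neq\varnothing\}$ for $U$ open. It is ordered by inclusion, and therefore has both a least and a largest point. For this reason the Vietoris monad can take over the role of the countable base.

\begin{theorem}\label{thm:B}
The bifinite domains form the largest cartesian closed category of pointed spectral spaces which is closed under $V$.
\end{theorem}
\begin{proof}
For an algebraic space $X$, the space $VX$ is the algebraic lattice of down-sets of compact elements of $X$, with its Scott topology. Hence the bifinite domains are closed under $V$.

Conversely, let $X$ belong to a category as in the statement. By Theorem \ref{thm:algebraic}, $VX$ is algebraic. Let $m$ be a minimal point of a compact open set $K\subseteq X$. Then $\downc m$ is a minimal point of the open set $K^\Diamond$, and hence a compact element of $VX$. So $\{A\mid m\in A\}$ is open, and so is its inverse image $\upc m$ under the unit $x\mapsto\downc x$. By Lemma \ref{lem:algebraic}, $X$ is algebraic. The same applies to $X^X$, and Theorem \ref{thm:SJ} shows that $X$ is bifinite.
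\end{proof}

\section{Rigid continua}\label{sect:rigid}

Proposition \ref{prop:retract} tells us where to look for other examples: we need locally connected continua with very few continuous maps. To arrive at spectral spaces later on, we need the same for a whole lattice of closed subsets.

A \emph{continuum} is a non-empty compact connected Hausdorff space. Directed inverse limits of continua are continua. If a continuous surjection between compact Hausdorff spaces has connected fibres, then the inverse image of each continuum is a continuum. By a \emph{polyhedron} we mean a finite union of convex polytopes with rational vertices. Polyhedra are closed under finite unions and intersections. Each has finitely many components, again polyhedra, and its rational points are dense. For $A\subseteq[0,1]^I$ and $F\subseteq I$, we write $A_F=\{x|_F\mid x\in A\}$.

\begin{definition}
Let $C\subseteq[0,1]^I$ be a continuum. A finite set $F\subseteq I$ is \emph{good} if $C_F$ is a polyhedron and the projection $C\to C_F$ has connected fibres. We call $C$ a \emph{polyhedral continuum} if every finite subset of $I$ is contained in a good one. A subset of the form $\{x\in C\mid x|_F\in P\}$, with $F$ finite and $P$ a polyhedron, is called \emph{polyhedral} and is said to be \emph{determined by $F$}. A \emph{piece} of $C$ is a non-empty connected polyhedral subset.
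\end{definition}

Let $A$ be a polyhedral subset of a polyhedral continuum, determined by a good set $F$. The components of $A$ are the inverse images of those of $A_F$, so $A$ is a finite disjoint union of pieces. Applying this to the intersections of $A$ with small rational boxes, we see that each point of $A$ has a neighbourhood base in $A$ consisting of pieces. In particular, $A$ is locally connected. Moreover, pieces are polyhedral continua, and so are arbitrary products of polyhedral continua.

\begin{definition}
A polyhedral continuum $C$ is \emph{rigid} if each piece $A$ has more than one point and each continuous map $A\to C$ is either constant or the inclusion.
\end{definition}

\subsection*{The construction}
Fix a polyhedral continuum $C^0\subseteq[0,1]^\mu$, where $\mu$ is a cardinal, and an uncountable regular cardinal $\lambda>\mu$. The idea is to thicken every rational hyperplane by a long linear continuum, using a different one for each hyperplane, and to treat the new coordinates in the same way.

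By Solovay's splitting theorem \citep[Chapter 8]{Jec03} there are pairwise disjoint stationary sets $S_\alpha\subseteq\lambda$, for $\alpha<\lambda$, such that each $\delta\in S_\alpha$ has cofinality $\omega$ and is larger than $\alpha$ and $\mu$. For each such $\delta$ choose a strictly increasing sequence $\eta_\delta:\omega\to\delta$ with supremum $\delta$. Write $\gamma\prec\delta$ if $\eta_\gamma$ precedes $\eta_\delta$ lexicographically; this is a linear order. Put
\[
 I=\mu\cup\bigcup_{\alpha<\lambda}S_\alpha\subseteq\lambda.
\]
There are $\lambda$ affine functions $u$ on $[0,1]^I$ which have rational coefficients and involve only a finite set $\supp u$ of coordinates. List them as $(u_\alpha)_{\alpha<\lambda}$ so that each occurs unboundedly often and $\supp u_\alpha\subseteq\alpha$. (Start with any list having the first property, and replace the entries violating the second one by $0$.)

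Let $C$ be the set of all $x\in[0,1]^I$ such that $x|_\mu\in C^0$ and, for all $\alpha<\lambda$ and $\gamma,\delta\in S_\alpha$,
\begin{gather}
 u_\alpha(x)<0\ \Longrightarrow\ x_\delta=0,\qquad\qquad u_\alpha(x)>0\ \Longrightarrow\ x_\delta=1,\tag{a}\label{eq:a}\\
 \gamma\prec\delta\ \Longrightarrow\ (x_\gamma=1\ \text{ or }\ x_\delta=0).\tag{b}\label{eq:b}
\end{gather}
Each instance of these conditions defines a polyhedron in finitely many coordinates, so $C$ is closed.

Call a finite set $F\subseteq I$ \emph{admissible} if $F\cap\mu$ is good for $C^0$ and $\supp u_\alpha\subseteq F$ whenever $F$ meets $S_\alpha$. Every finite subset of $I$ lies in an admissible one. Indeed, each element requires only finitely many smaller ordinals to be added, so this process stops, and then we enlarge the part in $\mu$ to a good set.

\begin{lemma}\label{lem:extension}
Let $F$ be admissible. Let $y\in[0,1]^F$ satisfy $y|_{F\cap\mu}\in C^0_{F\cap\mu}$ and all instances of \eqref{eq:a} and \eqref{eq:b} with $\gamma,\delta\in F$. Then $\{x\in C\mid x|_F=y\}$ is a continuum. Consequently, $C$ is a polyhedral continuum and admissible sets are good. Moreover, $C$ projects onto $C^0$.
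\end{lemma}
\begin{proof}
For $\alpha\le\lambda$, put $I_\alpha=\mu\cup\bigcup_{\beta<\alpha}S_\beta$; note that $\supp u_\alpha\subseteq I_\alpha$ for $\alpha<\lambda$. Let $Y_\alpha$ consist of those $x\in[0,1]^{I_\alpha}$ with $x|_\mu\in C^0$ which agree with $y$ on $F\cap I_\alpha$ and satisfy the conditions for all $S_\beta$ with $\beta<\alpha$. Then $Y_0$ is a continuum, and at a limit ordinal $Y_\alpha$ is the inverse limit of its predecessors. So it suffices to see that the fibre of $Y_{\alpha+1}\to Y_\alpha$ over each $x$ is a continuum.

If $F$ meets $S_\alpha$, then $u_\alpha(x)=u_\alpha(y)$. Hence the fibre is a single point if $u_\alpha(x)\neq0$. If $u_\alpha(x)=0$, the fibre is the set of solutions of \eqref{eq:b} in $[0,1]^{S_\alpha}$ which extend $y|_{F\cap S_\alpha}$. On finitely many coordinates $\delta_1\prec\dots\prec\delta_n$, the solutions of \eqref{eq:b} are the points $(1,\dots,1,t,0,\dots,0)$. They form a polygonal arc, and forgetting a coordinate collapses one edge of it. Therefore the fibre is a directed inverse limit of non-empty closed intervals.

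The empty set is admissible. For it, the argument shows that $C$ is connected and that $C=Y_\lambda\to Y_0=C^0$ is onto.
\end{proof}

\begin{lemma}\label{lem:nocut}
Let $A$ be a piece of $C$ and $p\in C$. Then $A\setminus\{p\}$ is non-empty and connected.
\end{lemma}
\begin{proof}
Let $F$ be an admissible set determining $A$. Choose $\alpha$ with $u_\alpha=0$ and $S_\alpha\cap F=\varnothing$, and let $\delta\in S_\alpha$. Then $F\cup\{\delta\}$ is admissible and $C_{F\cup\{\delta\}}=C_F\times[0,1]$. Hence, for $t\in[0,1]$ with $t\neq p_\delta$, the set $\{x\in A\mid x_\delta=t\}$ is a continuum which avoids $p$ and meets every fibre of $A\to A_F$. Given $q,q'\in A\setminus\{p\}$, we can take $F$ so large that the fibres through $q$ and $q'$ avoid $p$. These fibres are connected, so $q$ and $q'$ lie in a connected subset of $A\setminus\{p\}$.
\end{proof}

We use Fodor's lemma in the following form. Suppose that to each $\delta$ in a stationary subset of $\lambda$ is assigned a finite object built from rational numbers and ordinals below $\delta$. Then the assignment is constant on a stationary set.

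\begin{lemma}\label{lem:split}
For every stationary set $T\subseteq S_\alpha$ there is some $\varepsilon\in T$ such that $\{\delta\in T\mid\delta\prec\varepsilon\}$ and $\{\delta\in T\mid\varepsilon\prec\delta\}$ are both unbounded in $\lambda$.
\end{lemma}
\begin{proof}
For a finite sequence $w$, let $T_w$ be the set of those $\delta\in T$ where $\eta_\delta$ begins with $w$. Let $T'$ be the union of all bounded sets $T_w$. By Fodor's lemma, $T'$ is not stationary. Hence there are $\delta_1\prec\varepsilon\prec\delta_2$ in $T\setminus T'$. For a sufficiently long initial segment $w$ of $\eta_{\delta_i}$, the unbounded set $T_w$ lies on the same side of $\varepsilon$ as $\delta_i$.
\end{proof}

The next result is the core of the construction. A piece which avoids a thickened hyperplane cannot be mapped across it.

\begin{proposition}\label{prop:crossing}
Let $B$ be a piece of $C$ on which $u_\alpha$ has no zero, and let $f:B\to C$ be continuous. Then $u_\alpha\cdot f$ does not take both positive and negative values.
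\end{proposition}
\begin{proof}
Assume that it does, and let $\delta\in S_\alpha$. By \eqref{eq:a}, the function $x\mapsto f(x)_\delta$ takes the values $0$ and $1$ on the connected set $B$. So it lies strictly between $0$ and $1$ on a non-empty open subset of $B$. Therefore we can choose an admissible set $F_\delta$ determining $B$ and a rational point $y^\delta\in B_{F_\delta}$ such that
\[
 0<f(x)_\delta<1\quad\text{for all $x$ in}\quad N_\delta=\{x\in C\mid x|_{F_\delta}=y^\delta\}\subseteq B.
\]
The \emph{trace} of $\delta$ consists of the set $F_\delta\cap\delta$, the restriction of $y^\delta$ to this set, and the set of all triples
\[
 (\beta,w,y^\delta_\gamma)\qquad(\beta<\delta<\gamma,\ \ \gamma\in F_\delta\cap S_\beta),
\]
where $w$ is the finite initial segment of $\eta_\gamma$ formed by its values below $\delta$. By Fodor's lemma, the trace is constant on a stationary set $T\subseteq S_\alpha$. Write $R$ for the common value of $F_\delta\cap\delta$.

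\emph{Claim. If $F\supseteq R$ is admissible and $\delta,\delta'\in T$ are larger than all elements of $F$, then $(N_\delta)_F\subseteq(N_{\delta'})_F$.}

Let $x\in N_\delta$. Since $F_{\delta'}\cap\mu\subseteq R$, the set $F\cup F_{\delta'}$ is admissible. The points $x$ and $y^{\delta'}$ agree on $F\cap F_{\delta'}=R$, so $x|_F$ and $y^{\delta'}$ combine to a point $y$ of $[0,1]^{F\cup F_{\delta'}}$. We have to check that Lemma \ref{lem:extension} applies to $y$. The only conditions which do not concern $F$ alone or $F_{\delta'}$ alone are the instances of \eqref{eq:b} for a pair
\[
 \xi\in F\cap S_\beta,\qquad \gamma'\in F_{\delta'}\cap S_\beta\quad\text{with}\quad\gamma'\ge\delta'.
\]
Suppose first that $\beta=\alpha$. As $u_\alpha$ has constant non-zero sign on $B$, the values $y_\xi$ and $y_{\gamma'}$ are both $0$ or both $1$, and \eqref{eq:b} holds.

Suppose now that $\beta\neq\alpha$. Then $\gamma'\neq\delta'$, because $S_\beta$ and $S_\alpha$ are disjoint. Thus $\beta<\xi<\delta'<\gamma'$, and $\gamma'$ contributes a triple $(\beta,w,t)$ to the trace of $\delta'$. The same triple is contributed to the trace of $\delta$ by some $\gamma\in F_\delta\cap S_\beta$. Both $\eta_\gamma$ and $\eta_{\gamma'}$ begin with $w$ and continue with an ordinal larger than $\xi$, hence larger than all values of $\eta_\xi$. Consequently $\xi\prec\gamma$ if and only if $\xi\prec\gamma'$. Since $y_\xi=x_\xi$ and $y_{\gamma'}=t=x_\gamma$, condition \eqref{eq:b} for $y$ at $\xi,\gamma'$ is condition \eqref{eq:b} for $x$ at $\xi,\gamma$. This proves the claim.

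Now take $\varepsilon$ as in Lemma \ref{lem:split}. The compact sets $B^i=\{x\in B\mid f(x)_\varepsilon=i\}$, for $i=0,1$, are disjoint. Hence their projections to some admissible set $F\supseteq R$ are disjoint. Choose $\delta\prec\varepsilon\prec\delta'$ in $T$, with $\delta$ and $\delta'$ larger than all elements of $F$. Condition \eqref{eq:b} for $f(x)$ gives $N_\delta\subseteq B^0$ and $N_{\delta'}\subseteq B^1$, which contradicts the claim.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $C^0\subseteq[0,1]^\mu$ be a polyhedral continuum and $\lambda>\mu$ be an uncountable regular cardinal. Then $C^0$ is a continuous image of a rigid polyhedral continuum with $\lambda$ coordinates.
\end{theorem}
\begin{proof}
We show that the continuum $C$ above is rigid. By Lemma \ref{lem:nocut}, pieces have more than one point. Let $A$ be a piece and $f:A\to C$ be continuous, and assume that the open subset $M=\{x\in A\mid f(x)\neq x\}$ of $A$ is not empty.

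Let $x\in M$, and let $u$ be a rational linear function of finitely many coordinates with $u(f(x))\neq u(x)$. Choose a piece $B\subseteq A$ which is a neighbourhood of $x$ in $A$ and satisfies $u(B)\cap u(f(B))=\varnothing$. If the interval $u(f(B))$ had an interior point, it would have a rational one $c$, and $u_\alpha=u-c$ would contradict Proposition \ref{prop:crossing}. So $u\cdot f$ is constant near $x$. Every coordinate function is a difference of two such functions $u$. Therefore each coordinate of $f$ is locally constant on $M$, and $f$ is constant on each component of $M$.

Let $M_0$ be a component of $M$, and let $p$ be the value of $f$ on it. Then $M_0$ is open in $A$, and $p\notin M_0$. A boundary point $x$ of $M_0$ in $A$ lies outside $M$, so $x=f(x)=p$. Hence $M_0$ is open and closed in $A\setminus\{p\}$, and Lemma \ref{lem:nocut} gives $M_0=A\setminus\{p\}$. This set is dense in $A$, so $f$ is constant.
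\end{proof}

\section{Tame spaces}\label{sect:tame}

Throughout this section, $C$ is a rigid polyhedral continuum and $\calA$ is the set of its polyhedral subsets. We first replace $C$ by a spectral space. Identify $\two^\calA$ with the powerset of $\calA$, and let $X_C$ be the subspace consisting of $\bot=\varnothing$ and of all $\sigma\subseteq\calA$ such that, for some $c\in C$,
\begin{equation}\label{eq:XC}
 \{A\in\calA\mid c\in\intr A\}\subseteq\sigma\subseteq\{A\in\calA\mid c\in A\}.
\end{equation}
Interiors are taken in $C$. The pairs $(c,\sigma)$ satisfying \eqref{eq:XC} form a closed subset of the compact Hausdorff space $C\times\{0,1\}^\calA$. Hence $X_C$ is a pointed spectral space, with the subbase of compact open sets
\[
 \langle A\rangle=\{\sigma\in X_C\mid A\in\sigma\}\qquad(A\in\calA).
\]
Note that $\langle C\rangle=X_C\setminus\{\bot\}$. Since every point of $C$ has arbitrarily small polyhedral neighbourhoods, the point $c=\pi(\sigma)$ in \eqref{eq:XC} is unique and $\pi:\langle C\rangle\to C$ is continuous. The map $\pi$ has the continuous section
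\[
 s(c)=\{A\in\calA\mid c\in\intr A\},
\]
and $s(\pi(\sigma))\le\sigma$ for all $\sigma\neq\bot$.

\begin{remark}\label{rem:notScott}
The topology of $X_C$ is not the Scott topology of its order. Indeed, $\pi$ takes the same value on comparable points, so each fibre $\pi^{-1}(c)$ is Scott-open. It is not open, because its inverse image under $s$ is $\{c\}$.
\end{remark}

Rigidity itself does not pass to products and function spaces, but the following weaker property does.

\begin{definition}
A non-empty connected space is \emph{$C$-finite} if it admits only finitely many non-constant continuous maps to $C$. A space is \emph{tame} if it is spectral and its $C$-finite compact open sets form a base.
\end{definition}

Every piece of $C$ is $C$-finite. The first part of the next lemma adapts the argument of \citep{Her69} for powers of rigid spaces.

\begin{lemma}\label{lem:Cfinite}
Finite products of $C$-finite spaces are $C$-finite, and so is the union of two $C$-finite subspaces with a common point. Consequently, finite products of tame spaces are tame, and each compact open subset of a tame space is a finite disjoint union of $C$-finite compact open sets.
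\end{lemma}
\begin{proof}
Let $K$ and $L$ be $C$-finite and $g:K\times L\to C$ be continuous. With the topology of pointwise convergence, the continuous maps $L\to C$ form a Hausdorff space. In it, the constant maps are a closed set with finite complement, so the non-constant maps are isolated. Since $K$ is connected, either all maps $g(z,-)$ are constant or they are all equal. So $g$ factors through one of the two projections, and $K\times L$ is $C$-finite.

Let now $K$ and $L$ be $C$-finite subspaces with a common point $z$. A non-constant map on $K\cup L$ is non-constant on one of them, say on $K$, which leaves finitely many possibilities there. On $L$ it is either one of finitely many non-constant maps, or the constant map determined by its value at $z$.
\end{proof}

\begin{proposition}\label{prop:tame}
If $Z$ is tame, then so is $(X_C)^Z$.
\end{proposition}
\begin{proof}
By \eqref{eq:subbase}, the sets
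\[
 M=[K_1,\langle A_1\rangle]\cap\dots\cap[K_n,\langle A_n\rangle]\qquad(n\ge0),
\]
with $K_i\subseteq Z$ compact open and $A_i\in\calA$, form a base which is closed under finite intersections. In view of Lemma \ref{lem:sober}, it is enough to show that each $M$ is a finite union of $C$-finite compact open sets.

Put $K=K_1\cup\dots\cup K_n$ and
\[
 P=\{g\in C^K\mid g(K_i)\subseteq A_i\text{ for all }i\}.
\]
By Lemma \ref{lem:Cfinite}, $K$ is a finite disjoint union of $C$-finite compact open sets $L$. Accordingly, $P$ is a finite product of subspaces $P_L\subseteq C^L$. The Hausdorff space $C^L$ is the topological sum of a copy of $C$, formed by the constant maps, and a finite set. Hence $P_L$ is the sum of a finite set and the polyhedral set
\[
 \bigcap\{A_i\mid K_i\cap L\neq\varnothing\}.
\]
It follows that $P$ has finitely many components, each homeomorphic to a finite product of pieces. These components are thus open in $P$, compact and $C$-finite.

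Define $\rho:M\to P$ by $\rho(f)=\pi\cdot f|_K$, and $\iota:P\to M$ by
\[
 \iota(g)(z)=
 \begin{cases}
  s(g(z))\cup\{A_i\mid z\in K_i\} & \text{if }z\in K,\\
  \bot & \text{otherwise.}
 \end{cases}
\]
For $z\in K$, this set satisfies \eqref{eq:XC} with $c=g(z)$. The map $\rho$ is continuous. So are $\iota$ and all $\iota(g)$, since the pairs $(g,z)$ with $A\in\iota(g)(z)$ form the open set
\[
 \{(g,z)\in P\times K\mid g(z)\in\intr A\}\cup\bigcup_{A_i=A}P\times K_i.
\]
Furthermore, $\rho\cdot\iota=1_P$ and $\iota\cdot\rho\le 1_M$.

Let $P_0$ be a component of $P$. The open set $M_0=\rho^{-1}(P_0)$ contains $\iota(P_0)$, and each of its points lies above a point of $\iota(P_0)$. Therefore $M_0$ is compact and connected. A continuous map $M_0\to C$ takes the same value on comparable points, so it is determined by its composite with $\iota:P_0\to M_0$, and it is constant if this composite is. Hence $M_0$ is $C$-finite.
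\end{proof}

Let $\catK_C$ be the category of all pointed spaces $Y$ such that $Y^Z$ is tame for every tame space $Z$.

\begin{theorem}\label{thm:exotic}
For every rigid polyhedral continuum $C$, the category $\catK_C$ is a cartesian closed category of pointed spectral spaces which contains $X_C$. In particular, there is a cartesian closed category of pointed spectral spaces of weight at most $\aleph_1$ containing a space whose topology is not a Scott topology.
\end{theorem}
\begin{proof}
Taking $Z=1$ shows that the objects of $\catK_C$ are tame, and hence spectral. Closure under finite products and exponentials follows from Lemma \ref{lem:Cfinite} and the homeomorphisms
\[
 (Y\times Y')^Z\cong Y^Z\times Y'^Z\qquad\text{and}\qquad(Y^{Y'})^Z\cong Y^{Y'\times Z}.
\]
By Proposition \ref{prop:tame}, $X_C$ belongs to $\catK_C$. For the last statement, apply Theorem \ref{thm:rigid} with a one-point space $C^0$ and $\lambda=\aleph_1$. Then $\calA$ has at most $\aleph_1$ elements. The objects of $\catK_C$ of weight at most $\aleph_1$ form a cartesian closed category containing $X_C$, and Remark \ref{rem:notScott} applies.
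\end{proof}

Thus the bound on the weight in Theorem \ref{thm:A} is best possible, and closure under $V$ cannot be omitted from Theorem \ref{thm:B}.

\section{Incompatible categories}\label{sect:incompatible}

Up to now the continuum $C^0$ played no role. We use it to give one rigid continuum many maps to another.

\begin{proposition}\label{prop:incompatible}
Let $C$ and $C'$ be rigid polyhedral continua. Assume that there is a continuous surjection $\varphi:C'\to\Pi$ onto a product of continua in which every piece of $C$ occurs infinitely often as a factor. Then $(X_C)^{X_{C'}}$ is not core-compact.
\end{proposition}
\begin{proof}
There is a point $c'\in C'$ all of whose neighbourhoods have an image with non-empty interior in $\Pi$. Otherwise, by compactness of $C'$, the space $\Pi$ would be a finite union of closed nowhere dense sets.

Assume that $(X_C)^{X_{C'}}$ is core-compact, and write $\pi'$ and $s'$ for the maps belonging to $X_{C'}$. Fix $c\in C$, and let $W$ be given by Lemma \ref{lem:equi} for $s'(c')\in\langle C'\rangle$ and $s(c)\in\langle C\rangle$. Choose a piece $A\subseteq s^{-1}(W)$ and distinct points $a,b\in A$.

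Let $N\subseteq\langle C'\rangle$ be a neighbourhood of $s'(c')$. Then $\pi'(N)$ contains the neighbourhood $s'^{-1}(N)$ of $c'$, so $\varphi(\pi'(N))$ has non-empty interior. It is therefore mapped onto $A$ by one of the projections $\mathrm{pr}:\Pi\to A$. The map
\[
 f_N=s\cdot\mathrm{pr}\cdot\varphi\cdot\pi':\langle C'\rangle\to W
\]
takes the values $s(a)$ and $s(b)$ on $N$. Hence these two points have a common lower bound $\sigma\in\langle C\rangle$, and we arrive at the contradiction $a=\pi(\sigma)=b$.
\end{proof}

\begin{theorem}\label{thm:C}
For every cardinal $\kappa$ there are $\kappa$ cartesian closed categories of pointed spectral spaces of which no two are contained in a common cartesian closed subcategory of $\TOP$. Consequently, there is no set-indexed family of cartesian closed subcategories of $\TOP$ such that every cartesian closed category of pointed spectral spaces is contained in one of its members.
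\end{theorem}
\begin{proof}
We choose rigid polyhedral continua $C_\zeta$, for $\zeta<\kappa$, by recursion. Let $\Pi_\zeta$ be the product of the spaces $A^\omega$, where $A$ runs through the pieces of all $C_\xi$ with $\xi<\zeta$. This is a polyhedral continuum, and Theorem \ref{thm:rigid} provides a rigid $C_\zeta$ mapping onto it. By Theorem \ref{thm:exotic} and Proposition \ref{prop:incompatible}, the categories $\catK_{C_\zeta}$ have the required property. For the second statement, take $\kappa$ larger than the cardinality of the index set.
\end{proof}

\section{Reflexive spaces}\label{sect:reflexive}

An exponentiable space $D$ is \emph{reflexive} if $D^D$ is a retract of $D$. Every reflexive space is a model of the untyped $\lambda$-calculus in which application is continuous \citep[Chapter 5]{Bar84}. Non-trivial examples were found in \citep{Sco72} among the continuous lattices, and there are none among the compact Hausdorff spaces \citep{HM95}. The first step of the next proof is a non-Hausdorff version of the latter result.

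\begin{theorem}
Every reflexive countably based spectral space is an SFP-domain.
\end{theorem}
\begin{proof}
Let $D$ be such a space. It is not empty, since $D^D$ is not. We show that any $a,b\in D$ have a common lower bound. Let $d_k\in D$ be the $k$-th Church numeral. The test ``$k<n$'' is $\lambda$-definable, so there are continuous maps $f_n:D\to D$ with $f_n(d_k)=a$ for $k<n$ and $f_n(d_k)=b$ for $k\ge n$. Both $D$ and its retract $D^D$ are compact. Hence, along a non-principal ultrafilter, $(d_n)$ converges to some $d$ and $(f_n)$ to some $f$. From $f_n(d_n)=b$ we get $f(d)\le b$. For fixed $k$ we have $f_n(d_k)=a$ for almost all $n$, so $f(d_k)\le a$; and since $\downc a$ is closed, $f(d)\le a$.

Therefore $D$ has only one minimal point, that is, $D$ is pointed. With $E=D^D$, the space $E^E$ is a retract of $E$, which is a retract of $D$. So both are core-compact, and Theorem \ref{thm:A} applies.
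\end{proof}

\begin{theorem}
There is a pointed spectral space $D$ of weight $\aleph_1$ with $D\cong D^D$ whose topology is not the Scott topology of its order.
\end{theorem}
\begin{proof}
We carry out the construction of \citep{Sco72}, starting from the space $D_0=X_C$ of weight at most $\aleph_1$ in Theorem \ref{thm:exotic}. All the spaces $D_{n+1}=D_n^{D_n}$ are pointed and spectral. The inclusion of the constant maps and evaluation at $\bot$ induce continuous maps $i_n:D_n\to D_{n+1}$ and $j_n:D_{n+1}\to D_n$ with $j_n\cdot i_n=1$ and $i_n\cdot j_n\le1$. For a compact open set $K\subseteq D_n$, the set $j_n^{-1}(K)=\upc i_n(K)$ is compact. So the $j_n$ are spectral maps, and their inverse limit $D$ in $\TOP$ is a pointed spectral space of weight at most $\aleph_1$.

Let $p_n:D\to D_n$ be the projections and $e_n:D_n\to D$ be the sections induced by the $i_n$. Scott's order-theoretic calculation shows that
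\[
 f\mapsto(p_n\cdot f\cdot e_n)_n\qquad\text{and}\qquad(f_n)_n\mapsto\bigvee_n e_n\cdot f_n\cdot p_n
\]
are mutually inverse bijections between $D^D$ and $\varprojlim D_{n+1}\cong D$. The first is clearly continuous. The second is a pointwise directed supremum of continuous maps into the sober space $D^D$, and hence continuous as well.

Finally, let $S\subseteq X_C$ be Scott-open but not open (Remark \ref{rem:notScott}). Then $p_0^{-1}(S)$ is Scott-open, and it is not open since its inverse image under $e_0$ is $S$. By the previous theorem, $D$ has no countable base.
\end{proof}

\begin{remark}
One case is not settled here, namely that of countably based stably compact spaces which are not spectral. The arguments of Section \ref{sect:positive} depend on minimal points of open sets, and those of Section \ref{sect:rigid} on uncountability. We do not know whether every object of a cartesian closed category of pointed countably based stably compact spaces carries the Scott topology.
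\end{remark}

\end{document}
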